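\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Tame bases on parabolic Stein manifolds]{A Direct Construction of Tame
Bases on Parabolic Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Stein manifold is $S^{\ast}$-parabolic when it carries a continuous
plurisubharmonic exhaustion that is maximal near infinity. Aytuna and
Sadullaev proved that this happens exactly when its space of analytic
functions is tamely isomorphic to an infinite type power series space. In
section 3 we give a short proof that uses no structure theory of Fr\'{e}chet
spaces. The isomorphism is the expansion in one doubly orthogonal system, and
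its loss in the grading is arbitrarily small. In section 4 we count the
exponents directly and recover the tame isomorphism with the space of entire
functions.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

On a parabolic Riemann surface the role of $\ln|z|$ is played by an
Evans--Selberg potential. In several variables its counterpart is a continuous
plurisubharmonic $(psh)$ exhaustion that is maximal off a compact set, and
Stein manifolds carrying such a function are called $S^{\ast}$-parabolic.
Aytuna and Sadullaev \cite{AS1} showed that this property of $X$ can be read
off from the space $O(X)$ of analytic functions. It holds if and only if
$O(X)$, graded by suitable sup norms, is tamely isomorphic to an infinite type
power series space, and this space can be taken to be $O(\mathbb{C}^{n})$,
$n=\dim X$.

Their proof depends on two substantial theorems. The isomorphism is supplied
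by Vogt's representation theorem \cite{V}, once the conditions $(DN)$ and
$(\Omega)$ have been verified in standard form. The passage to
$O(\mathbb{C}^{n})$ uses the asymptotics of Kolmogorov diameters due to
Zakharyuta, Nivoche and Poletsky (see \cite{Z2}, \cite{N}, \cite{P}). These
asymptotics have since been proved in other ways by Bandtlow and Nivoche
\cite{BN} in $\mathbb{C}^{n}$ and by Finski \cite{F} on Stein manifolds. When
the analytic functions of polynomial growth are dense in $O(X)$, a basis
consisting of such functions is constructed in \cite{AS2}, but the same paper
shows that they may all be constant.

The purpose of this note is to prove the full result without either theorem.
We take a weighted Bergman space $H$ on $X$, with weight $e^{-2\chi(\Phi)}$,
where $\Phi$ is the exhaustion and $\chi$ is a rapidly growing convex
function. We diagonalize the restriction of $H$ to one sublevel set, and we
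measure the eigenvalues by the Young conjugate of $\chi$. Young's inequality,
combined with H\"{o}rmander's estimate, then bounds the coefficients of an
analytic function. Its case of equality, combined with the three circles
theorem, bounds the eigenfunctions. In the opposite direction we show that
rescaled P-measures form a Cauchy sequence, so that existence, continuity and
maximality of the exhaustion are obtained together.

Several of the ideas are borrowed. Doubly orthogonal systems have long been
used to construct bases of analytic functions, notably by Zakharyuta
\cite{Z1}, \cite{Z2}. Placing a Hilbert space inside a Fr\'{e}chet space to
serve as the end of a scale is a familiar device of the structure theory (cf.
\cite{V}, \cite{AKT}), and our construction is a concrete instance of it. The
splitting \eqref{split} below is a global form of the $\Omega$-type estimate
of \cite{AS1}. The use of H\"{o}lder's inequality, Bremermann's theorem and
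$\limsup\alpha_{m}^{-1}\ln|e_{m}|$ in the opposite direction also comes from
\cite{AS1}. Lemma \ref{peak} is the well-known leading term of the Bergman
kernel (\cite{T}, \cite{Bo}; for the local method see \cite{Be}), and Bergman
kernel asymptotics were already used to bound diameters from below in
\cite{BN}.

The note is arranged as follows. Section 2 lists the classical facts that we
use. Section 3 contains the characterization of $S^{\ast}$-parabolicity
(Theorem \ref{main}) and its complete proof. In section 4 we determine the
growth of the exponents and deduce the statement about entire functions
(Corollary \ref{entire}).

Everywhere $X$ is a connected Stein manifold of dimension $n\geq1$,
$\Vert f\Vert_{K}$ is the sup norm on $K$, and $dd^{c}=2i\partial\bar\partial$.

\section{\textbf{Special exhaustion functions and P-measures}}

A $psh$ function $u$ on an open set $W$ is \textit{maximal} if $v\leq u$ on
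$\partial G$ implies $v\leq u$ on $G$, whenever $G\subset\subset W$ is open
and $v$ is upper semicontinuous on $\overline{G}$ and $psh$ in $G$. This
property passes to locally uniform limits. For continuous $u$ it is equivalent
to $(dd^{c}u)^{n}=0$ \cite{BT}.

\begin{definition}
A special exhaustion of $X$ is a continuous $psh$ exhaustion function that is
maximal off some compact set. If one exists, $X$ is called
$S^{\ast}$-parabolic.
\end{definition}

We will use three classical facts, which hold on every Stein manifold.

\medskip

\textbf{A. H\"{o}rmander's estimate} (\cite[Th\'{e}or\`{e}me 5.1]{D}). There
are a Hermitian metric and a smooth positive volume form $d\mu$ on $X$ with
the following property. For every continuous $psh$ function $\varphi$ and
every smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form $v$, the
equation $\bar\partial u=v$ has a solution with
\begin{equation*}
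\int_{X}|u|^{2}e^{-\varphi}d\mu\leq\int_{X}|v|^{2}e^{-\varphi}d\mu .
\end{equation*}
One takes a K\"{a}hler form $\gamma$ and $d\mu=e^{-\psi}\gamma^{n}$, where
$i\partial\bar\partial\psi+\mathrm{Ric}\,\gamma\geq\gamma$. All $L^{2}$ norms
below refer to $d\mu$.

\medskip

\textbf{B. Bremermann's theorem} (\cite{Br}, \cite{Si}). Let $u$ be continuous
and $psh$ on a Stein open set $\Omega\subset X$, and let $L\subset\Omega$ be
compact. Then on $L$ the function $u$ is the supremum of those functions
$a\ln|f|$, with $a>0$ and $f\in O(\Omega)$, that do not exceed $u$ on $L$.
(The Euclidean case implies this one: embed $\Omega$ in some $\mathbb{C}^{N}$
and compose $u$ with a holomorphic retraction of a Stein neighborhood onto
$\Omega$.)

\medskip

\textbf{C. P-measures} (\cite{S}; see also \cite[\S 4.5]{K}). Let
$\Omega=\{\psi<0\}$, where $\psi$ is a smooth strictly $psh$ exhaustion of
$X$, and let $K\subset\Omega$ be a finite union of closed coordinate balls.
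Then
\begin{equation*}
\omega(z,K,\Omega)=\sup\{u(z):u\in psh(\Omega),\ u\leq1,\ u|_{K}\leq0\}
\end{equation*}
is continuous and $psh$ on $\Omega$, zero on $K$, and maximal on
$\Omega\setminus K$. Every holomorphically convex compact set has arbitrarily
small neighborhoods $\Omega$ of this form \cite[Theorem 5.1.6]{H}.

\medskip

Let $\Phi$ be a special exhaustion. Replacing it by $\max(\Phi,c)$ if
necessary, we take it to be real valued. We fix a nonempty connected compact
set $E$ off which $\Phi$ is maximal, and subtract a constant so that $\Phi<-1$
on $E$. Such a $\Phi$ will be called \textit{normalized}, and we write
\begin{equation*}
K_{t}=\{\Phi\leq t\},\qquad\Vert f\Vert_{t}=\Vert f\Vert_{K_{t}},\qquad
t\geq-1 .
\end{equation*}
By continuity, $K_{t}\subset K_{\tau}^{\circ}$ for $t<\tau$.

\begin{proposition}\label{levels}
Let $\Phi$ be a normalized special exhaustion. Then

a) the sets $K_{t}$ are connected and holomorphically convex;

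b) $\ln\Vert f\Vert_{t}$ is a convex function of $t\geq-1$ for every nonzero
$f\in O(X)$.
\end{proposition}

\begin{proof}
Let $\tau>-1$. If a component of $\{\Phi<\tau\}$ missed $E$, maximality would
give $\tau\leq\Phi$ on it, which is absurd. So $\{\Phi<\tau\}$ is connected,
and $K_{t}$ is the decreasing intersection of the connected compact sets
$\overline{\{\Phi<\tau\}}$, $\tau>t$. For holomorphic convexity apply B to
$\Phi$ on $K_{t}\cup\{z\}$, where $z\notin K_{t}$.

For b), let $\ell$ be the nondecreasing affine function that agrees with
$\ln\Vert f\Vert_{t}$ at $t_{1}<t_{2}$. The inequality $\ln|f|\leq\ell(\Phi)$
holds on the boundary of $\{t_{1}<\Phi<t_{2}\}$, and hence inside by
maximality. Thus $\ln\Vert f\Vert_{t}\leq\ell(t)$ on $[t_{1},t_{2}]$.
\end{proof}

\section{\textbf{Analytic functions and power series spaces}}

Given a sequence $\alpha_{m}\uparrow\infty$, the infinite type power series
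space $\Lambda_{\infty}(\alpha)$ consists of the sequences
$x=(x_{m})_{m\geq0}$ for which
\begin{equation*}
|x|_{t}=\sum_{m}|x_{m}|e^{t\alpha_{m}}<\infty\quad\text{for all }t .
\end{equation*}
It is graded by the norms $|\cdot|_{k}$, $k=1,2,\dots$. A linear bijection
between graded spaces is a \textit{tame isomorphism} if, for some fixed $A$,
the $k$-th norm on either side is bounded by a multiple of the $(k+A)$-th norm
on the other, for every $k$. By a \textit{compact exhaustion} of $X$ we mean a
sequence $(L_{k})_{k\geq1}$ of connected holomorphically convex compact sets
with $L_{k}\subset L_{k+1}^{\circ}$ and $\bigcup L_{k}=X$.

\begin{definition}[\cite{AS1}]
We say that $O(X)$ is tamely isomorphic to a graded space if this is true of
$(O(X),\Vert\cdot\Vert_{L_{k}})$ for some compact exhaustion $(L_{k})$.
\end{definition}

As in \cite{AS1}, $a\prec b$ stands for $a\leq Cb$. The constant may depend on
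the indices of the norms involved, but never on $f$, $x$, $m$ or the parameter
$s$.

\begin{theorem}[Aytuna--Sadullaev]\label{main}
A Stein manifold $X$ is $S^{\ast}$-parabolic if and only if $O(X)$ is tamely
isomorphic to an infinite type power series space.
\end{theorem}

We will in fact obtain, for every normalized special exhaustion, an
isomorphism $T:\Lambda_{\infty}(\alpha)\rightarrow O(X)$ such that
\begin{equation}\label{sharp}
\Vert Tx\Vert_{t}\prec|x|_{\tau}\quad\text{and}\quad
|x|_{t}\prec\Vert Tx\Vert_{\tau}\qquad\text{whenever }0\leq t<\tau .
\end{equation}

\begin{proof}
$\Leftarrow:$ Let $(L_{k})$ be a compact exhaustion,
$T:\Lambda_{\infty}(\alpha)\rightarrow O(X)$ an isomorphism and $A\geq1$ an
integer with
\begin{equation*}
\Vert Tx\Vert_{L_{k}}\prec|x|_{k+A},\qquad
|x|_{k}\prec\Vert Tx\Vert_{L_{k+A}},\qquad k\geq1 .
\end{equation*}
Let $e_{m}$ be the images of the unit vectors. We first draw two consequences.
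For $N>k+2A$ and $\theta=(k+A-1)/(N-A-1)$, H\"{o}lder's inequality gives
$|x|_{k+A}\leq|x|_{1}^{1-\theta}|x|_{N-A}^{\theta}$. Hence
\begin{equation}\label{three}
\Vert f\Vert_{L_{k}}\leq
\Vert f\Vert_{L_{A+1}}^{1-\theta}\Vert f\Vert_{L_{N}}^{\theta},
\qquad f\in O(X),
\end{equation}
where the constant has been removed by applying the inequality to the powers
of $f$. By the Oka--Weil theorem, \eqref{three} holds for all $f$ analytic
near $L_{N}$. Next,
\begin{equation}\label{large}
\limsup_{m\rightarrow\infty}\alpha_{m}^{-1}\ln|e_{m}(z)|\geq k-A
\qquad\text{for }z\notin L_{k},\ k>A .
\end{equation}
Otherwise $|e_{m}(z)|\prec e^{(k-A)\alpha_{m}}$, so that
$|f(z)|\prec|T^{-1}f|_{k-A}\prec\Vert f\Vert_{L_{k}}$ for all $f\in O(X)$.
Taking powers again, we would find $z$ in the holomorphic hull of $L_{k}$,
which is $L_{k}$.

Choose a finite union $K$ of closed coordinate balls with
$L_{A+1}\subset K\subset L_{A+2}$. For $N\geq A+2$ choose $\Omega_{N}$ as in C
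with $L_{N}\subset\Omega_{N}\subset L_{N+1}$, and put
\begin{equation*}
u_{N}=N\,\omega(\cdot,K,\Omega_{N}),\qquad B=3A+3 .
\end{equation*}
We claim that for each $k>A$ and all sufficiently large $N$,
\begin{equation}\label{trap}
u_{N}\leq k+A\ \text{ on }L_{k},\qquad
u_{N}\geq k-B\ \text{ on }\Omega_{N}\setminus L_{k}.
\end{equation}
Indeed, if $f\in O(\Omega_{N})$, $a>0$ and $a\ln|f|\leq u_{N}$ on $L_{N}$,
then $a\ln|f|\leq N\theta$ on $L_{k}$ by \eqref{three}. Since
$N\theta\rightarrow k+A-1$, Bremermann's theorem gives the first inequality.
For the second, note that for each $j$ we have
$\Vert e_{m}\Vert_{L_{j}}\leq e^{(j+A+1)\alpha_{m}}$ when $m$ is large. So for
large $m$ the function $\alpha_{m}^{-1}\ln|e_{m}|-(2A+3)$ is at most $0$ on
$K$ and at most $N$ on $\Omega_{N}$. It is therefore at most $u_{N}$, and
\eqref{large} applies.

Now fix $j>B$ and put $q=(j-B)/(j+B)$. For large $M$ and $N$, \eqref{trap}
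gives
\begin{equation*}
qu_{M}\leq j-B\leq u_{N}\qquad\text{on }L_{j+1}\setminus L_{j}.
\end{equation*}
Thus the function equal to $\max(qu_{M},u_{N})$ on $L_{j+1}$ and to $u_{N}$ on
the rest of $\Omega_{N}$ is $psh$. It vanishes on $K$ and is at most $N$, so
it is at most $u_{N}$. Hence $qu_{M}\leq u_{N}$ on $L_{j+1}$, and for
$A<k\leq j$,
\begin{equation*}
u_{M}-u_{N}\leq(1-q)u_{M}\leq\frac{2B(k+A)}{j+B}\qquad\text{on }L_{k}.
\end{equation*}
As $j$ is arbitrary and $M$, $N$ can be interchanged, $(u_{N})$ converges
uniformly on compact sets. Its limit is continuous, $psh$, and maximal off
$K$. By \eqref{trap} it is at least $k-B$ off $L_{k}$, so it is a special
exhaustion.

\medskip

$\Rightarrow:$ Let $\Phi$ be a normalized special exhaustion. By Proposition
\ref{levels}, $(K_{k})_{k\geq1}$ is a compact exhaustion, so it suffices to
construct $T$ satisfying \eqref{sharp}. Below, $t$ and $\tau$ are arbitrary
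numbers with $0\leq t<\tau$.

\textit{The Hilbert space.} By the submean inequality there is an increasing
homeomorphism $\sigma$ of $[0,\infty)$ which grows so fast that
\begin{equation}\label{submean}
\Vert f\Vert_{r-1}\leq e^{\sigma(r)}\Vert f\Vert_{L^{2}(K_{r})},
\qquad f\in O(X),\ r\geq1 .
\end{equation}
Put $\chi(r)=\int_{0}^{\max(r,0)}\sigma$ and
$\chi^{\ast}(s)=\int_{0}^{s}\sigma^{-1}$, where $\sigma^{-1}$ is the inverse
function. Young's inequality says that
\begin{equation}\label{young}
rs\leq\chi(r)+\chi^{\ast}(s)\quad(r\in\mathbb{R},\ s\geq0),
\qquad\text{with equality if }s=\sigma(r).
\end{equation}
Let $H$ be the Hilbert space of all $f\in O(X)$ with
$\Vert f\Vert_{H}=\Vert fe^{-\chi(\Phi)}\Vert_{L^{2}(X)}<\infty$.

For every $f\in O(X)$ and $s\geq0$ there is $g\in H$ such that
\begin{equation}\label{split}
\Vert f-g\Vert_{L^{2}(K_{0})}\prec e^{-ts}\Vert f\Vert_{\tau},\qquad
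\Vert g\Vert_{H}\prec e^{\chi^{\ast}(s)-ts}\Vert f\Vert_{\tau}.
\end{equation}
To see this, fix a smooth function $\eta$ that is supported in $K_{\tau}$ and
equals $1$ near $K_{t}$. Since $\Phi>t$ on the support of $\bar\partial\eta$,
estimate A with $\varphi=2s\Phi$ gives a solution of
$\bar\partial u=f\bar\partial\eta$ with
\begin{equation*}
\Vert ue^{-s\Phi}\Vert_{L^{2}(X)}\prec e^{-ts}\Vert f\Vert_{\tau}.
\end{equation*}
Put $g=\eta f-u$. On $K_{0}$ we have $f-g=u$ and $e^{-s\Phi}\geq1$, which
proves the first inequality. The second follows from
$e^{-\chi(\Phi)}\leq e^{\chi^{\ast}(s)}e^{-s\Phi}$ and
$1\leq e^{\chi(t)}e^{\chi^{\ast}(s)-ts}$, both of which are cases of
\eqref{young}.

\textit{The basis.} Letting $s\rightarrow\infty$ in \eqref{split} with $t=1$,
we see that $H$ is dense in $O(X)$ for the norm of $L^{2}(K_{0})$. In
particular it is infinite dimensional. The restriction
$H\rightarrow L^{2}(K_{0})$ is injective, has norm at most $1$, and is compact
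by Montel's theorem. By the spectral theorem, $H$ has an orthogonal basis
$(e_{m})_{m\geq0}$ that is orthonormal in $L^{2}(K_{0})$, with
$1\leq\Vert e_{m}\Vert_{H}\uparrow\infty$. We \textit{define} the exponents
$0\leq\alpha_{m}\uparrow\infty$ by
\begin{equation*}
\Vert e_{m}\Vert_{H}=e^{\chi^{\ast}(\alpha_{m})},
\end{equation*}
and we put
\begin{equation*}
c_{m}(f)=\int_{K_{0}}f\,\overline{e_{m}}\,d\mu,\qquad
P_{s}=\mathrm{span}\{e_{m}:\alpha_{m}\leq s\}.
\end{equation*}

\textit{The two estimates.} Each $g\in H$ equals $\sum c_{m}(g)e_{m}$ in $H$,
so $|c_{m}(g)|\leq e^{-\chi^{\ast}(\alpha_{m})}\Vert g\Vert_{H}$. Using
\eqref{split} with $s=\alpha_{m}$ we get, for $f\in O(X)$,
\begin{equation}\label{coef}
|c_{m}(f)|\leq\Vert f-g\Vert_{L^{2}(K_{0})}
+e^{-\chi^{\ast}(\alpha_{m})}\Vert g\Vert_{H}
\prec e^{-t\alpha_{m}}\Vert f\Vert_{\tau}.
\end{equation}
On the other hand,
\begin{equation}\label{growth}
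\Vert f\Vert_{t}\prec e^{\tau s}\Vert f\Vert_{L^{2}(K_{0})},
\qquad f\in P_{s},\ s\geq0 .
\end{equation}
Since $P_{s}$ is finite dimensional, only large $s$ need be considered. Let
$\Vert f\Vert_{L^{2}(K_{0})}=1$, so that
$\Vert f\Vert_{H}\leq e^{\chi^{\ast}(s)}$, and let $r=\sigma^{-1}(s)$. By
\eqref{submean} and the case of equality in \eqref{young},
\begin{equation*}
\Vert f\Vert_{r-1}\leq e^{s+\chi(r)+\chi^{\ast}(s)}=e^{(r+1)s}.
\end{equation*}
Fix $0<\varepsilon<\min(1,\tau-t)$. The submean inequality gives
$\Vert f\Vert_{-\varepsilon}\leq C$ with $C\geq1$ independent of $f$ and $s$.
Proposition \ref{levels} b) on $[-\varepsilon,r-1]$ now yields
\begin{equation*}
\ln\Vert f\Vert_{t}\leq\ln C+\frac{t+\varepsilon}{r-1+\varepsilon}(r+1)s
\leq\ln C+\tau s
\end{equation*}
for large $s$, because $r\rightarrow\infty$ with $s$. This proves
\eqref{growth}.

\textit{Conclusion.} By \eqref{growth} with $t=0$ we have
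$\sum_{\alpha_{m}\leq s}|e_{m}|^{2}\prec e^{2\tau s}$ on $K_{0}$. Integration
gives $\dim P_{s}\prec e^{2\tau s}$, so $m+1\prec e^{2\tau\alpha_{m}}$, for
every $\tau>0$. Hence $\sum e^{-\varepsilon\alpha_{m}}<\infty$ for every
$\varepsilon>0$. Therefore \eqref{growth} and \eqref{coef} show that
$Tx=\sum x_{m}e_{m}$ and $cf=(c_{m}(f))_{m}$ satisfy
\begin{equation*}
\Vert Tx\Vert_{t}\prec|x|_{\tau},\qquad|cf|_{t}\prec\Vert f\Vert_{\tau}.
\end{equation*}
Clearly $cTx=x$. Also $c$ is injective, since the span of the $e_{m}$ is dense
in $O(X)$ for the norm of $L^{2}(K_{0})$. So $T$ is bijective with inverse
$c$, and \eqref{sharp} holds.
\end{proof}

\section{\textbf{The exponent sequence}}

To compare $O(X)$ with $O(\mathbb{C}^{n})$ we need the growth of $\dim P_{s}$.
We will find it by integrating the Bergman function of $P_{s}$. The following
standard local computation is all that is needed, and we include its proof.

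\begin{lemma}\label{peak}
Let $\varphi$ be smooth and strictly $psh$ on $X$, and define $\beta>0$ by
$\beta\,d\mu=(dd^{c}\varphi)^{n}/((2\pi)^{n}n!)$. Let $U$ be a neighborhood of
a compact set $K$. As $s\rightarrow\infty$, uniformly in $z\in K$:

a) every $f\in O(X)$ with $\Vert fe^{-s\varphi}\Vert_{L^{2}(U)}\leq1$
satisfies $|fe^{-s\varphi}|^{2}(z)\leq(1+o(1))s^{n}\beta(z)$;

b) some $f\in O(X)$ with $\Vert fe^{-s\varphi}\Vert_{L^{2}(X)}=1$ satisfies
$|fe^{-s\varphi}|^{2}(z)\geq(1-o(1))s^{n}\beta(z)$.
\end{lemma}

\begin{proof}
Take coordinates $w$ centered at $z$ in which
$\varphi=\operatorname{Re}p(w)+\frac{1}{2}|w|^{2}+O(|w|^{3})$, with $p$ a
holomorphic polynomial. This can be done with bounds uniform in $z\in K$. Let
$d\lambda$ be Lebesgue measure. On the ball $U_{s}=\{|w|<s^{-2/5}\}$,
\begin{equation*}
e^{-2s\varphi}d\mu=(1+o(1))\,|e^{-sp}|^{2}\,
\frac{e^{-s|w|^{2}}d\lambda}{\pi^{n}\beta(z)} .
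\end{equation*}
The integral of $e^{-s|w|^{2}}d\lambda$ over $U_{s}$, or over
$\frac{1}{2}U_{s}$, is $(1+o(1))(\pi/s)^{n}$. The submean inequality for
$|fe^{-sp}|^{2}$ thus gives a), even for $f$ analytic only on
$\frac{1}{2}U_{s}$ and with $\frac{1}{2}U_{s}$ in place of $U$.

Let $0\leq\eta\leq1$ be smooth, supported in $U_{s}$ and equal to $1$ on
$\frac{1}{2}U_{s}$, with $|\bar\partial\eta|\prec s^{2/5}$. By A we can solve
$\bar\partial u=e^{sp}\bar\partial\eta$ with
$\Vert ue^{-s\varphi}\Vert_{L^{2}(X)}^{2}\prec\exp(-s^{1/5}/5)$. Since $u$ is
analytic on $\frac{1}{2}U_{s}$, the first part gives
$|ue^{-s\varphi}|(z)\rightarrow0$. So $f=\eta e^{sp}-u\in O(X)$ satisfies
\begin{equation*}
|fe^{-s\varphi}|(z)\rightarrow1,\qquad
\Vert fe^{-s\varphi}\Vert_{L^{2}(X)}^{2}\leq\frac{1+o(1)}{s^{n}\beta(z)},
\end{equation*}
and b) follows on normalizing $f$.
\end{proof}

We now recover the formula of \cite[Proposition 2]{AS1}.

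\begin{proposition}\label{count}
For a normalized special exhaustion $\Phi$, the mass
$\int_{X}(dd^{c}\Phi)^{n}$ is positive and finite, and the exponents
constructed in section 3 satisfy
\begin{equation*}
\lim_{m\rightarrow\infty}\frac{\alpha_{m}}{m^{1/n}}
=2\pi(n!)^{1/n}\Big(\int_{X}(dd^{c}\Phi)^{n}\Big)^{-1/n}.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $0<\delta<1$, put $\varepsilon=\delta/5$, and choose $R$ with
$(R-2)\delta>6-\min\Phi$. By Richberg's theorem \cite{R}, a continuous
strictly $psh$ function is a uniform limit of smooth strictly $psh$ functions.
Applying it to $\Phi$ plus a small multiple of a smooth strictly $psh$
function, we get a smooth strictly $psh$ function $\varphi$ on $X$ with
$|\varphi-\Phi|\leq\varepsilon$ on $K_{R+2}$. For a finite dimensional space
$P\subset O(X)$ let
\begin{equation*}
b_{P}(z)=\max\{|fe^{-s\varphi}|^{2}(z):f\in P,\
\Vert fe^{-s\varphi}\Vert_{L^{2}(K_{1})}\leq1\}.
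\end{equation*}
This is the sum of $|fe^{-s\varphi}|^{2}(z)$ over an orthonormal basis of $P$,
so $\dim P=\int_{K_{1}}b_{P}\,d\mu$.

First let $P=P_{(1-\delta)s}$, and let $f\in P$ satisfy
$\Vert fe^{-s\varphi}\Vert_{L^{2}(K_{1})}\leq1$. Then
$\Vert f\Vert_{L^{2}(K_{0})}\leq e^{\varepsilon s}$, and \eqref{growth} with
$t=1+\varepsilon$, $\tau=1+2\varepsilon$ gives
$\Vert f\Vert_{1+\varepsilon}\prec e^{(1-\delta+3\varepsilon)s}$. On
$K_{1+\varepsilon}\setminus K_{1}$ we have $\varphi\geq1-\varepsilon$, and so
$|fe^{-s\varphi}|\prec e^{-\varepsilon s}$ there. Hence
$\Vert fe^{-s\varphi}\Vert_{L^{2}(K_{1+\varepsilon})}\leq1+o(1)$, and Lemma
\ref{peak} a) gives $b_{P}\leq(1+o(1))s^{n}\beta$ on $K_{1}$.

Next let $P=P_{(1+\delta)s}$ and $z\in K_{1}$, and take $f=Tx$ from Lemma
\ref{peak} b). Then
\begin{equation*}
|x|_{R}\prec\Vert f\Vert_{R+1}\prec\Vert f\Vert_{L^{2}(K_{R+2})}
\leq e^{(R+3)s}.
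\end{equation*}
By \eqref{sharp}, the tail $h=\sum_{\alpha_{m}>(1+\delta)s}x_{m}e_{m}$
satisfies
\begin{equation*}
\Vert h\Vert_{1}\prec\sum_{\alpha_{m}>(1+\delta)s}|x_{m}|e^{2\alpha_{m}}
\leq e^{-(R-2)(1+\delta)s}|x|_{R}\prec e^{(5-(R-2)\delta)s}.
\end{equation*}
By the choice of $R$, $he^{-s\varphi}\rightarrow0$ uniformly on $K_{1}$.
Testing with $f-h\in P$ gives $b_{P}\geq(1-o(1))s^{n}\beta$ on $K_{1}$.

Integrating the two bounds, with $I=\int_{K_{1}}\beta\,d\mu\in(0,\infty)$, we
obtain
\begin{equation*}
\frac{I}{(1+\delta)^{n}}\leq\liminf_{s\rightarrow\infty}\frac{\dim P_{s}}{s^{n}}
\leq\limsup_{s\rightarrow\infty}\frac{\dim P_{s}}{s^{n}}
\leq\frac{I}{(1-\delta)^{n}} .
\end{equation*}
Since $\delta$ is arbitrary, $\dim P_{s}/s^{n}$ has a positive finite limit.
As $\delta\rightarrow0$ we have $\varphi\rightarrow\Phi$ uniformly on $K_{2}$,
so $(dd^{c}\varphi)^{n}\rightarrow(dd^{c}\Phi)^{n}$ weakly on $K_{2}^{\circ}$
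\cite{BT}. The last measure is carried by $E\subset K_{1}^{\circ}$. Therefore
\begin{equation*}
\lim_{s\rightarrow\infty}\frac{\dim P_{s}}{s^{n}}
=\frac{1}{(2\pi)^{n}n!}\int_{X}(dd^{c}\Phi)^{n}.
\end{equation*}
It remains to note that $\dim P_{\alpha_{m}-1}\leq m<\dim P_{\alpha_{m}}$.
\end{proof}

Let $\Delta(r)$ be the polydisc of radius $r$ in $\mathbb{C}^{n}$. The
following corollary is stated with radii $k$ in \cite{AS1} and with radii
$e^{k}$ in \cite{AS2}. Because the loss in \eqref{sharp} is arbitrarily small,
we obtain both versions.

\begin{corollary}\label{entire}
The following conditions on a Stein manifold $X$ of dimension $n$ are
equivalent:

a) $X$ is $S^{\ast}$-parabolic;

b) $O(X)$ is tamely isomorphic to
$(O(\mathbb{C}^{n}),\Vert\cdot\Vert_{\Delta(k)})$;

c) $O(X)$ is tamely isomorphic to
$(O(\mathbb{C}^{n}),\Vert\cdot\Vert_{\Delta(e^{k})})$.
\end{corollary}

\begin{proof}
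List the monomials in order of degree. The degree $d_{m}$ of the $m$-th one is
asymptotic to $(n!\,m)^{1/n}$. If a) holds, then
$\alpha_{m}/d_{m}\rightarrow\kappa\in(0,\infty)$ by Proposition \ref{count}.
So $e^{t\alpha_{m}}\prec e^{\kappa\tau d_{m}}$ and
$e^{\kappa td_{m}}\prec e^{\tau\alpha_{m}}$ for $0\leq t<\tau$. By Cauchy's
inequalities and \eqref{sharp}, sending the $m$-th monomial to $e_{m}$ defines
an isomorphism $S:O(\mathbb{C}^{n})\rightarrow O(X)$ with
\begin{equation*}
\Vert Sg\Vert_{t}\prec\Vert g\Vert_{\Delta(e^{\kappa\tau})},\qquad
\Vert g\Vert_{\Delta(e^{\kappa t})}\prec\Vert Sg\Vert_{\tau},
\qquad0\leq t<\tau .
\end{equation*}
This gives b) with $L_{k}=K_{(\ln k)/\kappa}$. If b) holds for $(L_{k})$, then
c) holds for the subsequence $(L_{\lceil e^{k}\rceil})$. Finally, the graded
space in c) is tamely isomorphic to $\Lambda_{\infty}((d_{m}))$ by Cauchy's
inequalities, so c) implies a) by Theorem \ref{main}.
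\end{proof}

\end{document}
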